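\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\M}{\mathcal{M}^{+}_{0}(\Omega)}
\newcommand{\w}{\mathcal{W}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title[Equations with sub-natural growth terms]
{A short proof of the existence criteria for quasilinear equations with sub-natural growth terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hara's criteria for the existence of positive solutions to
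$-\Delta_{p,w}u=\sigma u^{q}$, $0<q<p-1$, in a bounded domain,
where $w$ is a $p$-admissible weight and $\sigma$ is a locally finite measure.
The theorem is obtained in full, with the same constants.
The proof uses convexity, the Caccioppoli estimate and the weak Harnack inequality.
It needs neither Wolff potentials nor the existence and stability theorems for equations with general measure data.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Omega\subset\R^{n}$ is a bounded domain, $1<p<\infty$, and $w$ is a $p$-admissible weight.
This note concerns positive solutions of
\begin{equation}\label{eq:main}
-\Delta_{p,w}u:=-\operatorname{div}\bigl(w|\nabla u|^{p-2}\nabla u\bigr)=\sigma u^{q}\quad\text{in }\Omega,
\end{equation}
where $0<q<p-1$ and $\sigma$ is a nonnegative Radon measure whose total mass may be infinite.
Solutions are $(p,w)$-superharmonic functions, and minimality takes the place of the zero boundary condition.

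Sublinear problems with rough coefficients were studied by Brezis and Kamin \cite{BK} and by Boccardo and Orsina \cite{BO}.
Cao and Verbitsky \cite{CV} characterized solvability in $\R^{n}$ by potentials of Wolff type.
Solutions of finite generalized energy were constructed in \cite{SV} for $p=2$ and in \cite{HS} for $\Omega=\R^{n}$.
For bounded domains, Hara \cite{H1} proved the theorem below.
In it, $\M$ is the class of nonnegative Radon measures that do not charge sets of $(p,w)$-capacity zero,
and $\w\mu=\w_{p,w}\mu$ is the potential of Definition \ref{def:W}.

\begin{theorem}[{\cite[Theorem 1.1]{H1}}]\label{thm:main}
Assume that $0<q<p-1$, $0<\gamma<\infty$ and $0\ne\sigma\in\M$. Put
\[
r=\gamma+q,\qquad \kappa=\frac{p-1}{p-1-q},\qquad
c_{E}=\frac1\gamma\Bigl(\frac{p-1+\gamma}{p}\Bigr)^{p},\qquad c_{V}=\kappa^{-\kappa}.
\]
Each of the following conditions implies the other two.
\begin{enumerate}[label=\textup{(\arabic*)}]
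\item Equation \eqref{eq:main} has a nontrivial nonnegative $(p,w)$-superharmonic supersolution $v$
with $\|v\|_{L^{r}(\sigma)}\le C_{1}<\infty$.
\item $\|(\w\sigma)^{\kappa}\|_{L^{r}(\sigma)}\le C_{2}<\infty$.
\item There is $C_{3}<\infty$ such that
$\|\w(|f|\sigma)\|_{L^{r}(\sigma)}\le C_{3}\|f\|_{L^{r/q}(\sigma)}^{1/(p-1)}$ for all $f\in L^{r/q}(\sigma)$.
\end{enumerate}
The best constants satisfy
\begin{equation}\label{eq:const}
C_{1}\le C_{3}^{\kappa}\le c_{E}^{\frac1{p-1-q}}C_{2}\le \frac{c_{E}^{\frac1{p-1-q}}}{c_{V}}\,C_{1}.
\end{equation}
Under these conditions \eqref{eq:main} has a minimal positive $(p,w)$-superharmonic solution $u$,
and $\|u\|_{L^{r}(\sigma)}\le C_{1}$.
\end{theorem}

The proof in \cite{H1} draws on three substantial results:
the two-sided Wolff potential estimate \cite{KM,Mi}, the solvability of Dirichlet problems with finite measure data \cite{Mi},
and the weak continuity theorem of Trudinger and Wang \cite{TW}.
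It then runs two iterations. The first gives a pointwise lower bound for supersolutions,
and the second starts from that bound and gives the solution.
The later paper \cite{H2} relies on the same comparison and approximation theorems.
We know of no other proof of Theorem \ref{thm:main}.

Our aim is to prove the theorem from the basic theory of supersolutions in \cite{HKM} alone.
None of the three results above is used, and no result of \cite{H1} is assumed.
There are four changes.

\begin{itemize}[leftmargin=2em]
\item
The comparison principle and the lower bound become one statement, Theorem \ref{thm:comp},
proved with one test function. This removes the first iteration and the iterated inequality behind it.
The substitution $v\mapsto\kappa v^{1/\kappa}$ that we use is classical for regular solutions, see \cite{BK}.
A related substitution for superharmonic functions appears in \cite[Section 7]{JV}, where it is justified through \cite{KKT}.
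\item
The test function is admissible because a power of $1+v$ is an $A_{1}$ weight with respect to $w$ (Lemma \ref{lem:test}).
The same weight lets us pass to monotone limits (Lemma \ref{lem:conv}).
\item
Measures in $\M$ are approximated by minimizing a penalized energy (Lemma \ref{lem:approx}), with no potential estimate.
Approximation by measures in the dual space is due to Dal Maso \cite{D},
and our functional is modeled on the relaxed Dirichlet problems of \cite{DM}.
\item
The remaining iteration starts from a small multiple of an indicator function and stays among bounded weak solutions.
Its limit is minimal by a scaling argument in the manner of Krasnosel'ski\u{\i} \cite{Kr}, independently of the lower bound.
\end{itemize}

For (2)$\Rightarrow$(3) we keep the idea of \cite[Lemmas 3.2 and 3.3]{HS} and \cite{H1},
which is to combine Picone's inequality \cite{AH} with H\"older's inequality.
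We need it only for bounded potentials.

\subsection*{Organization of the paper}
The textbook facts that we use are listed in Section \ref{sec:prelim}.
Section \ref{sec:potentials} treats comparison, convergence and approximation,
and Section \ref{sec:energy} contains the energy inequality.
Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\subsection*{Notation}
We write $dw=w\,dx$ and $A(\xi)=|\xi|^{p-2}\xi$.
Integrals without a domain are over $\Omega$, and $\fint_{B}f\,dw$ is the $w$-average of $f$ over a ball $B$.
The indicator function of $E$ is $\mathbf 1_{E}$, and $C$ is a constant that may change from line to line.
The convexity of $|\xi|^{p}$ is used in the form
\begin{equation}\label{eq:convex}
p\,A(a)\cdot(b-a)\le|b|^{p}-|a|^{p},\qquad a,b\in\R^{n}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

A locally integrable function $w>0$ on $\R^{n}$ is \emph{$p$-admissible} if, for some $C$ and $\lambda\ge1$,
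\[
w(2B)\le Cw(B),\qquad
\fint_{B}\Bigl|\varphi-\fint_{B}\varphi\,dw\Bigr|\,dw\le C\operatorname{diam}(B)\Bigl(\fint_{\lambda B}|\nabla\varphi|^{p}\,dw\Bigr)^{1/p}
\]
for all balls $B$ and all $\varphi\in C_{c}^{\infty}(\R^{n})$; see \cite[Chapters 1 and 20]{HKM}.
Let $H_{0}=H_{0}^{1,p}(\Omega;w)$ be the completion of $C_{c}^{\infty}(\Omega)$ in the norm $\|\nabla\varphi\|_{L^{p}(w)}$.
By density, its elements, extended by zero, satisfy the above Poincar\'e inequality.
The terms \emph{quasieverywhere} (q.e.) and \emph{quasicontinuous} refer to the $(p,w)$-capacity.

A \emph{weak supersolution} is a function $v\in H^{1,p}_{\loc}(\Omega;w)$ such that
$\int A(\nabla v)\cdot\nabla\varphi\,dw\ge0$ for all compactly supported $0\le\varphi\in H_{0}$.
A lower semicontinuous function $v\colon\Omega\to(-\infty,\infty]$, $v\not\equiv\infty$, is \emph{$(p,w)$-superharmonic},
or simply \emph{superharmonic}, if on each domain $D\Subset\Omega$ it lies above every $(p,w)$-harmonic $h\in C(\overline D)$
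with $h\le v$ on $\partial D$.
We use the following standard facts, together with the chain and product rules for Sobolev functions.

\begin{enumerate}[label=(P\arabic*),leftmargin=3em]
\item\label{P1}
\cite[Chapters 1 and 4]{HKM}.
Sobolev functions have quasicontinuous representatives, unique q.e., and we always use these.
A convergent sequence in $H_{0}$ has a subsequence converging q.e.
A bounded sequence in $H_{0}$ that converges a.e.\ converges weakly in $H_{0}$ to the same limit.

\item\label{P2}
\cite[Chapters 7 and 10]{HKM}.
A superharmonic function $v$ is quasicontinuous and finite q.e., and
$v(x)=\lim_{\delta\to0}\essinf_{B(x,\delta)}v$ at every point.
Each $\min\{v,k\}$ is a weak supersolution, and we set $\nabla v=\lim_{k\to\infty}\nabla\min\{v,k\}$.
If $v\ge0$, then either $v\equiv0$ or $v$ has a positive minimum on each compact set.
An increasing limit of superharmonic functions is superharmonic or identically infinite.

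\item\label{P3}
\cite[Chapter 21]{HKM}.
Let $S_{0}$ be the class of Radon measures $\nu\ge0$ with
$\int\varphi\,d\nu\le C_{\nu}\|\nabla\varphi\|_{L^{p}(w)}$ for all $0\le\varphi\in C_{c}^{\infty}(\Omega)$.
If $\nu\in S_{0}$, then $\nu\in\M$ and $\varphi\mapsto\int\varphi\,d\nu$ is continuous on $H_{0}$.
The strictly convex functional
\[
I_{\nu}(z)=\frac1p\int|\nabla z|^{p}\,dw-\int z\,d\nu
\]
has a unique minimizer $h\in H_{0}$, characterized by
$\int A(\nabla h)\cdot\nabla\varphi\,dw=\int\varphi\,d\nu$ for all $\varphi\in H_{0}$.
It has a nonnegative superharmonic representative $\w^{0}\nu$.
The map $\w^{0}$ is order preserving and homogeneous of degree $1/(p-1)$.

\item\label{P4}
\cite[Theorem 3.59 and Lemma 3.57]{HKM}.
There is $s>p-1$ such that every positive weak supersolution $u$ satisfies the weak Harnack inequality
$\fint_{B}u^{s}\,dw\le C\essinf_{B}u^{s}$ whenever $2B\subset\Omega$.
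For $\epsilon>0$ and $0\le\eta\in C_{c}^{\infty}(\Omega)$, it also satisfies the Caccioppoli estimate
\[
\int\eta^{p}|\nabla u|^{p}u^{-1-\epsilon}\,dw\le(p/\epsilon)^{p}\int|\nabla\eta|^{p}u^{p-1-\epsilon}\,dw.
\]
\end{enumerate}

Fix this $s$. For a superharmonic function $v\ge0$, put
\[
V=(1+v)^{s}.
\]
Apply \ref{P4} to $u=1+\min\{v,k\}$ with $1+\epsilon=s/(p-1)$, and let $k\to\infty$. We obtain
\begin{gather}
\fint_{B}V\,dw\le C\inf_{B}V<\infty\qquad\text{if }2B\subset\Omega,\label{eq:A1}\\
\int\eta^{p}|\nabla v|^{p}V^{-\frac1{p-1}}\,dw\le C\int|\nabla\eta|^{p}V\,dw.\label{eq:cacc}
\end{gather}
By \eqref{eq:cacc} and H\"older's inequality, for every measurable $F$,
\begin{equation}\label{eq:dual}
\int\eta^{p-1}|\nabla v|^{p-1}|F|\,dw\le C\,\|\nabla\eta\|_{L^{p}(Vw)}^{p-1}\|F\|_{L^{p}(Vw)}.
\end{equation}
The constants here do not depend on $v$.

In particular $A(\nabla v)\in L^{1}_{\loc}(w)$.
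The \emph{Riesz measure} of $v$ is the nonnegative Radon measure $\mu[v]$ given by
\[
\int\varphi\,d\mu[v]=\lim_{k\to\infty}\int A(\nabla\min\{v,k\})\cdot\nabla\varphi\,dw
=\int A(\nabla v)\cdot\nabla\varphi\,dw,\qquad\varphi\in C_{c}^{\infty}(\Omega).
\]
We call $v$ a \emph{solution} of \eqref{eq:main} if $\mu[v]=v^{q}\sigma$, and a \emph{supersolution} if $\mu[v]\ge v^{q}\sigma$.
A positive solution is \emph{minimal} if it lies below every nontrivial nonnegative supersolution.

\section{Minimal superharmonic solutions}\label{sec:potentials}

We use the same potential as \cite{H1}.

\begin{definition}\label{def:W}
Let $S_{00}$ consist of the finite measures $\nu\in S_{0}$ for which $\w^{0}\nu$ is bounded. For $\mu\in\M$, put
\[
\w\mu=\sup\{\w^{0}\nu\colon\nu\in S_{00},\ \nu\le\mu\}.
\]
\end{definition}

By \ref{P3}, $\w=\w^{0}$ on $S_{00}$, and $f\nu\in S_{00}$ whenever $\nu\in S_{00}$ and $f\ge0$ is a bounded Borel function.

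The Riesz measure is defined through smooth test functions, and $\nabla v$ need not belong to $L^{p}_{\loc}(w)$.
We first enlarge the class of test functions.

\begin{lemma}\label{lem:test}
Let $v\ge0$ be superharmonic, and let $\mu\in\M$ satisfy $\mu\le\mu[v]$.
Suppose that $0\le\varphi\in H_{0}$ has compact support in $\Omega$ and vanishes on $\{v>k\}$ for some $k$. Then
\[
\int\varphi\,d\mu\le\int A(\nabla v)\cdot\nabla\varphi\,dw.
\]
\end{lemma}

\begin{proof}
Since $\nabla\varphi=0$ a.e.\ on $\{v>k\}$, we have $\nabla\varphi\in L^{p}(Vw)$.
Take $\rho\in C_{c}^{\infty}(B(0,1))$ with $0\le\rho\le1$ and $\rho=1$ on $B(0,1/2)$, and set
\[
\varphi_{\delta}(x)=\frac{\int_{\R^{n}}\rho\bigl(\frac{x-y}{\delta}\bigr)\varphi(y)\,dw(y)}
{\int_{\R^{n}}\rho\bigl(\frac{x-y}{\delta}\bigr)\,dw(y)}.
\]
By doubling, the denominator is comparable to $w(B(x,\delta))$.
For small $\delta$ the functions $\varphi_{\delta}$ are smooth, nonnegative and supported in one compact subset of $\Omega$.
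They tend to $\varphi$ a.e.\ by Lebesgue's differentiation theorem.
Subtracting a constant $c$ from $\varphi$ does not change $\nabla\varphi_{\delta}$.
So the quotient rule and the Poincar\'e inequality give, with $c=\fint_{B(x,\delta)}\varphi\,dw$,
\[
|\nabla\varphi_{\delta}(x)|\le\frac C\delta\fint_{B(x,\delta)}|\varphi-c|\,dw
\le C\Bigl(\fint_{B(x,\lambda\delta)}|\nabla\varphi|^{p}\,dw\Bigr)^{1/p}.
\]
By Fubini's theorem, doubling and \eqref{eq:A1}, for small $\delta$,
\[
\int|\nabla\varphi_{\delta}|^{p}V\,dw
\le C\int_{\spt\varphi}|\nabla\varphi(y)|^{p}\Bigl(\fint_{B(y,\lambda\delta)}V\,dw\Bigr)dw(y)
\le C\int|\nabla\varphi|^{p}V\,dw.
\]
As $V\ge1$, reflexivity and \ref{P1} show that $\nabla\varphi_{\delta}\to\nabla\varphi$ weakly in $L^{p}(Vw)$.
Mazur's lemma provides convex combinations $\psi_{j}$ of the $\varphi_{\delta}$ with $\nabla\psi_{j}\to\nabla\varphi$ in $L^{p}(Vw)$.
Then $\psi_{j}\to\varphi$ in $H_{0}$, and along a subsequence $\mu$-a.e.
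Fatou's lemma and \eqref{eq:dual} yield
\[
\int\varphi\,d\mu\le\liminf_{j\to\infty}\int\psi_{j}\,d\mu[v]
=\lim_{j\to\infty}\int A(\nabla v)\cdot\nabla\psi_{j}\,dw=\int A(\nabla v)\cdot\nabla\varphi\,dw.\qedhere
\]
\end{proof}

\begin{remark}
The proof of \cite[Theorem 3.1]{H1} handles this point by passing to the limit in the Riesz measures of the truncations of $v$.
The integrand there is discontinuous, so weak convergence alone does not justify that step.
For $w=1$ the required fact follows from the theorem that superharmonic functions are locally renormalized solutions \cite{KKT}.
The proofs of that theorem in \cite{KKT,CKLZ} use Wolff potential estimates.
For the general principle that $A_{1}$ factors preserve admissibility of weights, compare \cite{Bj}.
\end{remark}

The next theorem is the comparison principle when $q=0$, and the lower bound \cite[Theorem 5.2]{H1} when $q>0$.

\begin{theorem}\label{thm:comp}
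Let $0\le q<p-1$, $\kappa=(p-1)/(p-1-q)$ and $\sigma\in\M$.
If $v>0$ is superharmonic and $\mu[v]\ge v^{q}\sigma$, then
\[
\w\sigma\le\kappa v^{1/\kappa}\quad\text{everywhere in }\Omega.
\]
\end{theorem}

\begin{proof}
Put $U=\kappa v^{1/\kappa}$, so that $A(\nabla U)=v^{-q}A(\nabla v)$.
Let $\nu\in S_{00}$ with $\nu\le\sigma$. We must show that $h:=\w^{0}\nu\le U$.

For $\psi\in C_{c}^{\infty}(\Omega)$, set $m=\min\{\psi,U\}$ and $\varphi=v^{-q}(\psi-m)$.
For large $k$, the function $\varphi$ vanishes on $\{v>k\}$, and neither $m$ nor $\varphi$ changes if $v$ is replaced by $\min\{v,k\}$.
Also, $v$ is bounded away from zero near $\spt\psi$.
Hence $m\in H_{0}$, and Lemma \ref{lem:test} applies to $\varphi$ and $\mu=v^{q}\nu$.
Differentiating the factor $v^{-q}$ produces a nonpositive term, and $\nabla m=\nabla U$ a.e.\ on $\{\psi>m\}$. Thus, by \eqref{eq:convex},
\begin{align*}
\int(\psi-m)\,d\nu\le\int A(\nabla v)\cdot\nabla\varphi\,dw
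&\le\int A(\nabla m)\cdot(\nabla\psi-\nabla m)\,dw\\
&\le\frac1p\int\bigl(|\nabla\psi|^{p}-|\nabla m|^{p}\bigr)\,dw.
\end{align*}
In other words, $I_{\nu}(\min\{\psi,U\})\le I_{\nu}(\psi)$.

Now choose $\psi_{j}\in C_{c}^{\infty}(\Omega)$ tending to $h$ in $H_{0}$ and a.e.
Then $\min\{\psi_{j},U\}$ is a minimizing sequence for $I_{\nu}$.
It is therefore bounded in $H_{0}$, and by \ref{P1} it converges weakly to $\min\{h,U\}$.
This limit minimizes $I_{\nu}$, so it equals $h$.
Hence $h\le U$ a.e., and everywhere by \ref{P2}.
\end{proof}

The following lemma is the monotone case of \cite[Theorem 3.1]{TW}.
For bounded functions the argument is the usual one, compare \cite[Theorem 3.75]{HKM}.

\begin{lemma}\label{lem:conv}
If $u_{j}\ge0$ are superharmonic and $u_{j}\uparrow u\not\equiv\infty$, then
$\int\varphi\,d\mu[u_{j}]\to\int\varphi\,d\mu[u]$ for all $\varphi\in C_{c}^{\infty}(\Omega)$.
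\end{lemma}

\begin{proof}
The limit $u$ is superharmonic by \ref{P2}.
Take $0\le\eta\in C_{c}^{\infty}(\Omega)$ with $\eta=1$ on $\spt\varphi$.
If $v$ is $u$ or any $u_{j}$, then $v\le u$, and \eqref{eq:dual} gives
\[
\int_{\{v\ge k\}}|\nabla v|^{p-1}|\nabla\varphi|\,dw\le C\Bigl(\int_{\{u\ge k\}}|\nabla\varphi|^{p}(1+u)^{s}\,dw\Bigr)^{1/p}
\]
with $C$ independent of $j$ and $k$. The right side tends to zero as $k\to\infty$.
Truncating at level $k$, we may thus assume that $u$ is bounded.

By \eqref{eq:cacc}, $\nabla u_{j}$ is then bounded in $L^{p}_{\loc}(w)$, so it converges weakly there to $\nabla u$.
Use \eqref{eq:convex}, and test the weak supersolution $u_{j}$ with $\eta(u-u_{j})$:
\begin{align*}
\frac1p\int\eta\bigl(|\nabla u|^{p}-|\nabla u_{j}|^{p}\bigr)\,dw
&\ge\int\eta A(\nabla u_{j})\cdot\nabla(u-u_{j})\,dw\\
&\ge-\int(u-u_{j})A(\nabla u_{j})\cdot\nabla\eta\,dw\longrightarrow0.
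\end{align*}
By uniform convexity, $\nabla u_{j}\to\nabla u$ strongly in $L^{p}(\eta w)$, and the assertion follows.
\end{proof}

\begin{corollary}\label{cor:W}
If $\mu_{j}\in S_{00}$ increase to $\mu\in\M$, then $\w\mu_{j}\uparrow\w\mu$.
\end{corollary}

\begin{proof}
The limit $u$ of the increasing sequence $\w\mu_{j}$ satisfies $u\le\w\mu$.
We may assume that $\mu\ne0$ and $u\not\equiv\infty$.
Then $\mu[u]=\mu$ by Lemma \ref{lem:conv}, and Theorem \ref{thm:comp} with $q=0$ gives $\w\mu\le u$.
\end{proof}

It remains to produce such sequences.
The next lemma replaces \cite[Theorem 3.6]{H1}, with densities in place of indicator functions.

\begin{lemma}\label{lem:approx}
For $\sigma\in\M$ there are Borel functions $0\le g_{1}\le g_{2}\le\dots\le1$, each with compact support in $\Omega$,
such that $g_{j}\sigma\in S_{00}$ and $g_{j}\uparrow1$ $\sigma$-a.e.
\end{lemma}

\begin{proof}
Let compact sets $K_{j}$ increase to $\Omega$, and choose $\epsilon_{j}>0$ with $\epsilon_{j}\sigma(K_{j})\to0$. The functional
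\[
J_{j}(z)=\frac1p\int|\nabla z|^{p}\,dw+\frac{\epsilon_{j}}2\int_{K_{j}}(1-z)^{2}\,d\sigma
\]
is convex and coercive on $H_{0}$. It is lower semicontinuous by \ref{P1} and Fatou's lemma, because $\sigma\in\M$.
So it has a minimizer $z_{j}$. After truncation we may take $z_{j}$ Borel with $0\le z_{j}\le1$.
Put $f_{j}=(1-z_{j})\mathbf 1_{K_{j}}$. The Euler--Lagrange equation reads
\[
\int A(\nabla z_{j})\cdot\nabla\varphi\,dw=\epsilon_{j}\int\varphi f_{j}\,d\sigma,\qquad\varphi\in C_{c}^{\infty}(\Omega).
\]
Thus $\epsilon_{j}f_{j}\sigma$ is a finite measure in $S_{0}$ whose potential equals $z_{j}\le1$ a.e., and so $f_{j}\sigma\in S_{00}$.
Since $J_{j}(z_{j})\le J_{j}(0)\to0$, we have $z_{j}\to0$ in $H_{0}$.
After passing to a subsequence, $f_{j}\to1$ $\sigma$-a.e. Now take $g_{j}=\inf_{i\ge j}f_{i}$.
\end{proof}

\section{Generalized energy}\label{sec:energy}

Only one energy inequality is needed.

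\begin{lemma}\label{lem:energy}
Let $\gamma>0$ and $\mu,\nu\in S_{00}$ with $\nu\ne0$. Then $u=\w\mu$ and $h=\w\nu$ satisfy
\[
\int u^{p-1+\gamma}h^{1-p}\,d\nu\le c_{E}\int u^{\gamma}\,d\mu.
\]
\end{lemma}

\begin{proof}
Put $\beta=(p-1+\gamma)/p$, so that $c_{E}=\beta^{p}/\gamma$.
For $\epsilon>0$ let $z=(u+\epsilon)^{\beta}-\epsilon^{\beta}$.
Since $u$ and $h$ are bounded, $z^{p}(h+\epsilon)^{1-p}$ and $(u+\epsilon)^{\gamma}-\epsilon^{\gamma}$ belong to $H_{0}$.
With $a=z\nabla h/(h+\epsilon)$, inequality \eqref{eq:convex} becomes Picone's inequality
\[
A(\nabla h)\cdot\nabla\bigl(z^{p}(h+\epsilon)^{1-p}\bigr)=pA(a)\cdot\nabla z-(p-1)|a|^{p}\le|\nabla z|^{p}.
\]
Using first the equation for $h$ and then the equation for $u$, we get
\begin{align*}
\int z^{p}(h+\epsilon)^{1-p}\,d\nu\le\int|\nabla z|^{p}\,dw
&=\beta^{p}\int(u+\epsilon)^{\gamma-1}|\nabla u|^{p}\,dw\\
&=c_{E}\int\bigl((u+\epsilon)^{\gamma}-\epsilon^{\gamma}\bigr)\,d\mu.
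\end{align*}
Let $\epsilon\to0$, using Fatou's lemma on the left and bounded convergence on the right.
\end{proof}

\section{Solutions to \eqref{eq:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma_{j}=g_{j}\sigma$ be as in Lemma \ref{lem:approx}.
Discarding finitely many terms, we may assume that $\sigma_{1}\ne0$.

\smallskip
(1)$\Rightarrow$(2).
By \ref{P2}, $v>0$. Theorem \ref{thm:comp} gives $c_{V}(\w\sigma)^{\kappa}\le v$, so (2) holds with $C_{2}\le C_{1}/c_{V}$.

\smallskip
(2)$\Rightarrow$(3).
Let $f\in L^{r/q}(\sigma)$. The measures $\mu_{j}=\min\{|f|,j\}\,\sigma_{j}\in S_{00}$ increase to $|f|\sigma\in\M$.
Put $u_{j}=\w\mu_{j}$, $h_{j}=\w\sigma_{j}\le\w\sigma$ and $N_{j}=\|u_{j}\|_{L^{r}(\sigma_{j})}<\infty$.
Apply H\"older's inequality with exponents $\frac{p-1+\gamma}{r}$ and $\frac{p-1+\gamma}{p-1-q}$, then Lemma \ref{lem:energy},
and then H\"older's inequality with exponents $r/\gamma$ and $r/q$:
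\begin{align*}
N_{j}^{p-1+\gamma}
&\le\|h_{j}^{\kappa}\|_{L^{r}(\sigma_{j})}^{p-1-q}\int u_{j}^{p-1+\gamma}h_{j}^{1-p}\,d\sigma_{j}\\
&\le c_{E}C_{2}^{p-1-q}\int u_{j}^{\gamma}|f|\,d\sigma_{j}
\le c_{E}C_{2}^{p-1-q}N_{j}^{\gamma}\|f\|_{L^{r/q}(\sigma)}.
\end{align*}
Hence $N_{j}^{p-1}\le c_{E}C_{2}^{p-1-q}\|f\|_{L^{r/q}(\sigma)}$.
By Corollary \ref{cor:W} and monotone convergence, $N_{j}\uparrow\|\w(|f|\sigma)\|_{L^{r}(\sigma)}$.
So (3) holds with $C_{3}^{\kappa}\le c_{E}^{1/(p-1-q)}C_{2}$.

\smallskip
(3)$\Rightarrow$(1).
Put $\theta=q/(p-1)<1$, so that $\kappa=1/(1-\theta)$, and let $K=\spt g_{1}$.
Choose $\epsilon>0$ with $\epsilon^{1-\theta}\le\min_{K}\w\sigma_{1}$, and define
\[
u_{0}=\epsilon\mathbf 1_{K},\qquad u_{j}=\w(u_{j-1}^{q}\sigma_{j})\quad(j\ge1).
\]
By induction, $u_{j-1}^{q}\sigma_{j}\in S_{00}$ and $u_{j}$ is bounded.
We have $u_{1}=\epsilon^{\theta}\w\sigma_{1}\ge u_{0}$, so the whole sequence increases, say to $u>0$.
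Since $u_{j}\le\w(u_{j-1}^{q}\sigma)$, condition (3) shows inductively that $u_{j}\in L^{r}(\sigma)$ and
\[
\|u_{j}\|_{L^{r}(\sigma)}\le C_{3}\|u_{j-1}\|_{L^{r}(\sigma)}^{\theta}\le C_{3}\|u_{j}\|_{L^{r}(\sigma)}^{\theta}.
\]
Therefore $\|u\|_{L^{r}(\sigma)}\le C_{3}^{\kappa}$. In particular $u\not\equiv\infty$, so $u$ is superharmonic.
The measures $\mu[u_{j}]=u_{j-1}^{q}\sigma_{j}$ increase to $u^{q}\sigma$, and Lemma \ref{lem:conv} gives $\mu[u]=u^{q}\sigma$.
Thus $u$ is a positive solution, and (1) holds with $C_{1}\le C_{3}^{\kappa}$.
This proves the equivalence and \eqref{eq:const}.

\smallskip
\emph{Minimality.}
Let $v$ be any nontrivial nonnegative supersolution.
As $\min_{K}v>0$, there is $t_{0}>0$ with $u_{0}\le t_{0}v$. If $u_{j-1}\le tv$, then
\[
u_{j-1}^{q}\sigma_{j}\le t^{q}\mu[v]=\mu[t^{\theta}v],
\]
and the comparison principle (Theorem \ref{thm:comp} with exponent $0$) gives $u_{j}\le t^{\theta}v$.
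Hence $u_{j}\le t_{0}^{\theta^{j}}v$ for all $j$, and in the limit $u\le v$.
So $u$ is minimal, and $\|u\|_{L^{r}(\sigma)}$ is the best constant $C_{1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications,
\emph{Nonlinear Anal.} 32 (1998), 819--830.

\bibitem{Bj}
J. Bj\"orn, Poincar\'e inequalities for powers and products of admissible weights,
\emph{Ann. Acad. Sci. Fenn. Math.} 26 (2001), 175--188.

\bibitem{BO}
L. Boccardo and L. Orsina, Sublinear equations in $L^{s}$, \emph{Houston J. Math.} 20 (1994), 99--114.

\bibitem{BK}
H. Brezis and S. Kamin, Sublinear elliptic equations in $\R^{n}$, \emph{Manuscripta Math.} 74 (1992), 87--106.

\bibitem{CV}
D. T. Cao and I. E. Verbitsky, Nonlinear elliptic equations and intrinsic potentials of Wolff type,
\emph{J. Funct. Anal.} 272 (2017), 112--165.

\bibitem{CKLZ}
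I. Chlebicka, M. Kim, Y. Li and C. Zhang, Orlicz potential theory: balayage, Riesz measures, and very weak solutions,
arXiv:2606.29912.

\bibitem{D}
G. Dal Maso, On the integral representation of certain local functionals, \emph{Ricerche Mat.} 32 (1983), 85--113.

\bibitem{DM}
G. Dal Maso and F. Murat, Asymptotic behaviour and correctors for Dirichlet problems in perforated domains with homogeneous monotone operators,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 24 (1997), 239--290.

\bibitem{H1}
T. Hara, Quasilinear elliptic equations with sub-natural growth terms in bounded domains,
\emph{NoDEA Nonlinear Differential Equations Appl.} 28 (2021).
Statements are numbered as in arXiv:2005.14377.

\bibitem{H2}
T. Hara, Trace inequalities of the Sobolev type and nonlinear Dirichlet problems, arXiv:2102.09697.

\bibitem{HS}
T. Hara and A. Seesanea, Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms,
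\emph{Nonlinear Anal.} 197 (2020), 111847.

\bibitem{HKM}
J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations},
Dover, Mineola, NY, 2006.

\bibitem{JV}
B. J. Jaye and I. E. Verbitsky, Local and global behaviour of nonlinear equations with natural growth terms, arXiv:1107.2448.

\bibitem{KKT}
T. Kilpel\"ainen, T. Kuusi and A. Tuhola-Kujanp\"a\"a, Superharmonic functions are locally renormalized solutions,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 775--795.

\bibitem{KM}
T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations,
\emph{Acta Math.} 172 (1994), 137--161.

\bibitem{Kr}
M. A. Krasnosel'ski\u{\i}, \emph{Positive Solutions of Operator Equations}, Noordhoff, Groningen, 1964.

\bibitem{Mi}
P. Mikkonen, On the Wolff potential and quasilinear elliptic equations involving measures,
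\emph{Ann. Acad. Sci. Fenn. Math. Diss.} 104 (1996).

\bibitem{SV}
A. Seesanea and I. E. Verbitsky, Solutions to sublinear elliptic equations with finite generalized energy,
\emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper No. 6.

\bibitem{TW}
N. S. Trudinger and X.-J. Wang, On the weak continuity of elliptic operators and applications to potential theory,
\emph{Amer. J. Math.} 124 (2002), 369--410.

\end{thebibliography}

\end{document}
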